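\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\rank}{rank}
\let\stdparagraph\paragraph
\def\paragraph#1{\par\medskip\stdparagraph{\textit{#1}}}

\begin{document}

\title[Singular sets in higher-order Variational Calculus]{Singular sets of minimizers in higher-order Variational Calculus on Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minimizers of a higher-order Lagrangian on a Lie algebroid, which is a strongly convex polynomial of degree $D$ in the top derivative, are shown to solve the Euler-Lagrange equations outside a closed set of dimension at most $1-1/(D-1)$. The order of this bound is optimal, even for Lagrangians which are polynomial in all variables. An autonomous second-order polynomial Lagrangian on $\R^{13}$ is constructed whose minimizers, for an open set of boundary values, are singular on a Cantor set of dimension at least $1-C/D$. The Lie algebroids and the orders for which minimizers are always smooth are determined.
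\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the minimizers of a cost which depends on higher-order derivatives of a curve. Such costs occur in the optimal control of mechanical systems, in trajectory planning and in interpolation, and Lie algebroids give a common setting for these problems and for their reductions by symmetries. Mart\'{\i}nez~\cite{Ma}, extending the first-order theory of~\cite{We,VCLA}, identified the critical points of the action with the solutions of the higher-order Euler-Lagrange equations on the algebroid. Related formulations and applications can be found in~\cite{GB,BGG,Co}. The optimality properties of the solutions are left open in~\cite{Ma}.

To solve an optimization problem by means of these equations one has to know that the optimal curve satisfies them, at least piecewise. This is not automatic. The direct method produces a minimizer whose top derivative is merely integrable, and the equations hold only away from its \emph{singular set}, the set of times near which that derivative is unbounded.

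For first-order problems Tonelli~\cite{To} proved that the singular set is closed and null. Ball and Mizel~\cite{BM} found polynomial Lagrangians with one singular point. For $C^\infty$ Lagrangians every closed null set occurs~\cite{BM,Da,Gr}, the set being built into the Lagrangian by means of infinitely many choices. In contrast, Clarke and Vinter showed that the singular set is at most countable for scalar first-order polynomial Lagrangians~\cite{CV86}, and empty for autonomous first-order Lagrangians~\cite{CV85}. They extended Tonelli's theorem to higher order in~\cite{CV90}. Sarychev~\cite{Sa} showed that an autonomous second-order problem can have a Lavrentiev gap, and hence a singular minimizer; see also~\cite{Fe05}. These results leave room for the possibility that minimizers of polynomial problems are always made of finitely or countably many extremal arcs, joined at countably many points. As far as we know, no polynomial Lagrangian in one independent variable, strongly convex in the top derivative, had been shown to have a minimizer with an infinite singular set.

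\subsubsection*{Results and plan of the paper}

We consider Lagrangians of order $k$ on a Lie algebroid $E$ which are polynomials of degree at most $D$ in the top derivative, with positive definite Hessian. We prove that the singular set of a minimizer has upper box dimension at most $1-1/(D-1)$ (Theorem~\ref{upper}).

Our main result, Theorem~\ref{main}, is that singular sets of essentially this size do occur, already for polynomial Lagrangians of the form
\[
L=|\ddot q|^2+W(q,\dot q)\,|\ddot q|^D,\qquad q\in\R^{13},\qquad W\geq0 .
\]
For an open set of boundary values, \emph{every} minimizer is singular on a Cantor set of Hausdorff dimension at least $1-C/D$, where $C$ is an absolute constant. Moreover, the minimal cost can be made as small as we wish while every curve with a singular set of smaller dimension costs more than $1$. In particular, no curve with only countably many singular points is even approximately optimal. Together, the two theorems show that the smallest possible codimension of the singular set is of order exactly $1/D$.

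Finally, minimizers of all the Lagrangians under consideration are smooth if and only if $k=1$, or $k=2$ and the anchor vanishes (Theorem~\ref{classification}). Thus for Euler-Poincar\'e problems the threshold is one order higher than in the standard case. On every Lie algebra second-order minimizers are smooth, while on every Lie algebra of dimension at least $13$ there are third-order polynomial problems with uncountable singular sets.

The penalization of a high power of the top derivative away from an algebraic set is due to Mani\`a~\cite{Man} and underlies the examples in~\cite{BM,CV90,Sa}. The new difficulty is that a single polynomial has to enforce infinitely many scales. We overcome it by letting some coordinates act as oscillators, which test whether certain functions of the position are integers. Detecting integers by algebraic differential equations is a familiar device in undecidability theory~\cite{Ad}. Here the equations are only penalized, not imposed, and the main work is to show that a curve of bounded cost cannot evade them.

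Section~\ref{prelim} fixes the setting. The upper bound and the cases of full regularity are in Section~\ref{size}. The polynomial $W$ is defined in Section~\ref{construction}, and the main theorem is proved in Section~\ref{forcing}. In Section~\ref{examples} it is transferred to Lie algebroids, Lie algebras and controlled mechanical systems.

\section{Preliminaries}
\label{prelim}

\subsection{Higher-order Lagrangians}
Let $E\to M$ be a Lie algebroid of positive rank, with anchor $\rho$ and structure functions $\rho^i_\alpha$, $C^\gamma_{\alpha\beta}$. As in~\cite{Ma}, $E^k$ is the manifold of $(k-1)$-jets of admissible curves, and we put $E^0=M$. It has coordinates $(x^i,y_1^\alpha,\dots,y_k^\alpha)$, and along the prolongation $a^k$ of an admissible curve $a$ we have $\dot x^i=\rho^i_\alpha y_1^\alpha$ and $\dot y_r=y_{r+1}$. The projection $E^k\to E^{k-1}$ is an affine bundle. The action of $L\in C^\infty(E^k)$ on a compact interval $J$ is $S(a)=\int_JL(a^k)\,dt$, and the Euler-Lagrange equations are
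\begin{equation}\label{EL}
\dot\pi_\alpha+\pi_\gamma C^\gamma_{\alpha\beta}y_1^\beta=\rho^i_\alpha\frac{\partial L}{\partial x^i},
\qquad
\pi_\alpha=\sum_{r=1}^k(-1)^{r-1}\frac{d^{r-1}}{dt^{r-1}}\frac{\partial L}{\partial y^\alpha_r}.
\end{equation}

\begin{definition}
A Lagrangian $L\in C^\infty(E^k)$ is \emph{convex of degree $D$} if its restriction to each fibre of $E^k\to E^{k-1}$ is a polynomial of degree at most $D$ with everywhere positive definite Hessian.
\end{definition}

We allow admissible curves for which $x,y_1,\dots,y_{k-1}$ are absolutely continuous and $y_k$ is integrable. The \emph{singular set} $\Sing(a)$ is the closed set of times having no neighborhood in $J$ on which $y_k$ is essentially bounded.

\subsection{Local minimizers}
By a \emph{chart} of $E$ we mean a fibrewise bijective morphism of Lie algebroids $\Phi\colon TU\to E$, where $U$ is an open ball in $\R^{\rank E}$. Every Lie algebroid is integrable by a local Lie groupoid~\cite{CF,CMS}, and the Maurer-Cartan form of a source fibre gives a chart whose base map sends $0$ to any prescribed point of $M$. The prolongation $\Phi^k\colon T^kU\to E^k$ is an affine isomorphism in the top derivative. Hence it preserves singular sets, and $L\circ\Phi^k$ is convex of degree $D$ if $L$ is.

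\begin{definition}
An admissible curve $a$ of finite action is a \emph{local minimizer} if every time has a neighborhood in $J$, a compact interval $I$, with the following property. There is a chart $\Phi$ such that $a=\Phi\circ\dot q$ on $I$, and $q$ minimizes the action of $L\circ\Phi^k$ among the curves in $W^{k,1}(I,U)$ with the same $(k-1)$-jets at the ends of $I$.
\end{definition}

Two curves in $U$ with the same endpoints have $E$-homotopic images. The definition therefore covers the curves which minimize $S$ in their $E$-homotopy class with $a^{k-1}$ fixed at the endpoints, which is the problem posed in~\cite{Ma}. It does not require $E$ to be integrable.

\subsection{Convex polynomials}
In a chart we write the Lagrangian as $L(Y,u)$, with $Y=(q,\dots,q^{(k-1)})$ and $u=q^{(k)}$.

\begin{lemma}\label{poly}
Let $L$ be convex of degree $D$, and let $Y$ range over a compact set. After adding a constant to $L$, there are $c,C>0$ such that
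\begin{gather}
L(Y,u)\geq1+c|u|^2,\qquad |\partial_YL(Y,u)|\leq C(1+|u|)^D,\label{growth}\\
L(Y,u)-2L(Y,u/2)\geq c|u|^2-C,\label{halving}\\
L(Y,u+e)-L(Y,u)\leq C|e|\,L(Y,u)\qquad\text{for }|e|\leq1.\label{shift}
\end{gather}
\end{lemma}

\begin{proof}
The bound on $\partial_YL$ is clear. The polynomial $\varphi(\tau)=L(Y,\tau u)$ has $\varphi''\geq0$ and $\varphi''(0)\geq c|u|^2$. The quantities
\[
\varphi(1)-\varphi(0)-\varphi'(0)\qquad\text{and}\qquad\varphi(1)-2\varphi(\tfrac12)+\varphi(0)
\]
are the integrals of $|\varphi''|$ over $[0,1]$ with weights $1-\tau$ and $\min(\tau,1-\tau)$. All norms on polynomials of degree at most $D$ are equivalent, so both quantities are at least $c|u|^2$. This gives \eqref{growth} and \eqref{halving}.

Let $|e|\leq1$. For $0\leq\tau\leq\frac12$ the point $\tau(u+e)$ is a convex combination of $u$ and a point of the unit ball, so that $0\leq L(Y,\tau(u+e))\leq CL(Y,u)$. By equivalence of norms the same bound, with a larger $C$, holds at $\tau=1$. Applying it to $e/|e|$ and using convexity we get~\eqref{shift}.
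\end{proof}

\section{The size of the singular set}
\label{size}

Let $q\in W^{k,1}(J,U)$ minimize the action of a Lagrangian $L$, convex of degree $D$, for its own boundary values. We normalize $L$ as in Lemma~\ref{poly} on a compact neighborhood of $Y(J)$. The next estimate is obtained by direct comparison; see~\cite{Fe12} for a direct approach to Tonelli's theorem in the first-order case.

\begin{proposition}\label{eps.regularity}
There is $c_0>0$ with the following property. If $I\subset J$ is an interval of length $r$, and the mean value $\Lambda$ of $L(Y,u)$ on $I$ satisfies $r\Lambda^{D-1}\leq c_0$, then $u$ is essentially bounded on $I$.
\end{proposition}

\begin{proof}
Put $R=C_1\Lambda$, with $C_1\geq1$ to be chosen. The constants $C$ below do not depend on $C_1$ or $I$. Note that $\Lambda\geq1$, so $r\leq c_0$; we take $c_0\leq1$.

Let $\bar u(t)$ be the unique minimum point of $e\mapsto L(Y(t),e)+R|e-u(t)|$. It depends continuously on $(Y(t),u(t))$, and
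\[
L(Y,\bar u)+R|\bar u-u|\leq L(Y,u),\qquad |\partial_uL(Y,\bar u)|\leq R .
\]
The second inequality gives $L(Y,\bar u)\leq L(Y,0)+R|\bar u|$, whence $|\bar u|\leq CR$. The first one gives $\Delta:=\int_I|\bar u-u|\,dt\leq r/C_1$.

The set $A=\{t\in I: L(Y,u)\leq2\Lambda\}$ has measure at least $r/2$. The Gram matrices of $1,\tau,\dots,\tau^{k-1}$ on subsets of $[0,1]$ of measure at least $\frac12$ are uniformly positive definite. Hence there is a function $e$, equal to a polynomial of degree less than $k$ on $A$ and to zero elsewhere, such that
\[
\int_It^j(\bar u+e-u)\,dt=0\quad(0\leq j<k),\qquad |e|\leq C\Delta/r\leq C/C_1 .
\]
For $C_1$ large we have $|e|\leq1$. The curve $\bar q$ with $\bar q^{(k)}=\bar u+e$ and the same $(k-1)$-jet as $q$ at one end of $I$ also has the same jet at the other end. Its jet $\bar Y$ satisfies $|\bar Y-Y|\leq C\Delta\leq Cc_0$, so it stays in our compact neighborhood if $c_0$ is small. We change first $\bar Y$ to $Y$, then $\bar u+e$ to $\bar u$, and then $\bar u$ to $u$. By minimality, \eqref{growth} and \eqref{shift},
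\[
0\leq\int_I\bigl(L(\bar Y,\bar u+e)-L(Y,u)\bigr)\,dt\leq\bigl(CR^Dr+C\Lambda-R\bigr)\Delta .
\]
The last bracket is negative if $C_1\geq4C$ and $CC_1^{D-1}c_0\leq\frac14$. Then $\Delta=0$ and $u=\bar u$ is bounded.
\end{proof}

\begin{theorem}\label{upper}
Let $L\in C^\infty(E^k)$ be convex of degree $D$ and let $a$ be a local minimizer. Then $\Sing(a)$ has upper box dimension, and hence Hausdorff dimension, at most $1-1/(D-1)$. Outside $\Sing(a)$ the curve is smooth and satisfies~\eqref{EL}.
\end{theorem}

\begin{proof}
By compactness of $J$ we may work in one chart. By Proposition~\ref{eps.regularity}, an interval $I$ which is a neighborhood of a singular time has $\int_IL\geq c|I|^{1-1/(D-1)}$. Hence an $r$-separated subset of $\Sing(a)$ has $O(r^{-1+1/(D-1)})$ points, which is the bound.

On an interval where $u$ is bounded we may differentiate the action under the integral sign. By the lemma of du Bois-Reymond, $\partial_uL(Y,u)$ is almost everywhere the sum of a polynomial and of iterated integrals of the components of $\pm\partial_YL(Y,u)$. The map $u\mapsto\partial_uL(Y,u)$ is a diffeomorphism depending smoothly on $Y$. Thus $u$ is continuous, and then smooth by induction. So $q$ solves the standard Euler-Lagrange equations, and $a$ solves~\eqref{EL} because fibrewise surjective morphisms map solutions to solutions~\cite[Theorem~8.1]{Ma}.
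\end{proof}

In two cases a change of parameter removes the singular set altogether. The first one is a special case of~\cite{CV85}.

\begin{proposition}\label{smooth}
Assume that $k=1$, or that $k=2$ and $\rho=0$. If $L\in C^\infty(E^k)$ is convex of degree $D$, then all its local minimizers are smooth.
\end{proposition}

\begin{proof}
We work in a chart. Put $\xi=q$ if $k=1$. If $k=2$ the base map of $\Phi$ is constant, and we put $\xi=\Phi_q\dot q$, where $\Phi_q$ is the invertible matrix of $\Phi$. In both cases the integrand has the form $L(\xi,\dot\xi)$.

By Theorem~\ref{upper} there is a compact interval $I'$ near which $q$ is smooth. If $q$ has a singular time, then $\dot\xi$ is unbounded on a compact interval $I$ adjacent to $I'$. Fix $R_0$ such that $|\dot\xi|\leq R_0$ on a subset of $I$ of positive measure. For $R>R_0$ and small $\eta>0$ choose subsets $A_1\subset\{|\dot\xi|>R\}$ and $A_2\subset\{|\dot\xi|\leq R_0\}$ of $I$, of measures $\eta$ and $2\eta$. Let $\psi\colon I\to I$ be the increasing Lipschitz bijection with derivative $2$ on $A_1$, $\frac12$ on $A_2$ and $1$ elsewhere. By~\eqref{halving}, replacing $\xi$ by $\bar\xi=\xi\circ\psi^{-1}$ changes the action by at most $(C-cR^2)\eta$, with $c,C$ independent of $R$ and $\eta$. For $k=1$ this contradicts minimality when $R$ is large.

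For $k=2$ we solve $\dot{\bar q}=\Phi_{\bar q}^{-1}\bar\xi$ on $I$, with $\bar q=q$ at the end away from $I'$. Gronwall's inequality gives $|\bar q\circ\psi-q|\leq C\eta$. So the $1$-jets of $\bar q$ and $q$ at the common end of $I$ and $I'$ differ by at most $C\eta$. Adding a cubic polynomial to $q$ on $I'$ removes this mismatch at a cost of at most $C\eta$, and we reach the same contradiction.
\end{proof}

\section{A polynomial Lagrangian}
\label{construction}

This section and the next one contain the proof of the following result.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that for every even $D\geq C$ there is a polynomial $W\geq0$ on $\R^{13}\times\R^{13}$, of degree at most $C$, with the following property. Put
\[
S(q)=\int_J\Bigl(|\ddot q|^2+W(q,\dot q)\,|\ddot q|^D\Bigr)\,dt,\qquad q\in W^{2,1}(J,\R^{13}).
\]
For every $\eta\in(0,1)$ there are an interval $J$ of length less than $\eta$ and a nonempty open set of values of $(q,\dot q)$ at the two ends of $J$ such that, for each of these boundary values,
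\begin{enumerate}
\item $S$ attains its minimum, and the minimum is less than $\eta$;
\item the singular set of every curve with $S(q)\leq1$, and so of every minimizer, contains a Cantor set of Hausdorff dimension at least $1-C/D$.
\end{enumerate}
\end{theorem}

We first describe a model curve made of rescaled copies of one bump, and then write down polynomial equations satisfied by it. A certain coordinate $z$ increases by $\gamma_n$ over a bump of generation $n$. The equations will force its value at the centre of such a bump to lie in a lattice of spacing $G_n$, which is slightly larger than $\gamma_n$. The difference must be gained in the short time left between two consecutive bumps, and this can only be done with a full row of bumps of generation $n+1$.

\subsection{The model curve}
Fix an integer $p\geq10$ and put $b=2^p$, $\kappa=2^{-7}$ and $m=\kappa b$. For $n\geq1$ let
\[
r_n=b^{-n},\quad \ell_n=(1-\kappa)r_n,\quad H_n=2^nr_n,\quad
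\gamma_n=\tfrac8{35}\,2^n\ell_n^2,\quad G_n=\frac{\gamma_n}{1-2m/b^2}.
\]
The ratio $G_n/G_{n+1}=b^2/2$ is an integer, the number $K=16G_n/(2^n\ell_n^2)$ does not depend on $n$, and
\begin{equation}\label{arithmetic}
r_n=\ell_n+mr_{n+1},\qquad G_n=\gamma_n+mG_{n+1},\qquad \gamma_n\geq H_nr_n/5 .
\end{equation}
Constants implied by $O(\cdot)$ may depend on $p$. Those called absolute do not.

A \emph{cell} of generation $n$ is an interval $[jr_n,(j+1)r_n]$ with $j\in\Z$. Its \emph{slot} is the concentric open interval of length $\ell_n$. The rest of the cell consists of $m$ cells of generation $n+1$, half of them at each end. Fix a large integer $n_1$ and let
\[
J=\bigl[-(\tfrac m2+\tfrac18)r_{n_1},\,(\tfrac m2+\tfrac18)r_{n_1}\bigr].
\]
We call \emph{active} the $m$ cells of generation $n_1$ contained in $J$ and, inductively, the $m$ cells which remain when the slot is removed from an active cell. The slots of the active cells are pairwise disjoint.

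We denote the points of $\R^{13}=\R^7\times\C^3$ by
\[
q=(\theta,z_1,z_2,w_1,w_2,w_3,w_4,\omega_1,\omega_2,\omega_3),
\]
and we use the abbreviations
\begin{gather*}
z=z_1+z_2,\qquad w=w_1+w_2,\qquad g=(\dot z_1,\dot z_2),\qquad v=(\dot w_1,\dot w_2),\\
s=w_1/w,\qquad h=w_3/w,\qquad f=w_4/w^2 .
\end{gather*}
Where $w>0$, the functions $w,s,h,f$ determine $w_1,\dots,w_4$.

The model curve $q_*$ has $\theta=t$ and $z_1(0)=z_2(0)=0$. Outside the active slots $g$ and all $w_i$ and $\omega_j$ vanish. On an active slot $(t_0,t_0+\ell_n)$ we put $s=(t-t_0)/\ell_n$, $d=\ell_ns(1-s)$ and
\begin{equation}\label{bump}
h=2^nd,\qquad w=h^2,\qquad f=1/d,\qquad g=h\,\bigl(\sqrt s,\sqrt{1-s}\,\bigr).
\end{equation}
The coordinates $\omega_j$ are defined below.

Since $\int_0^1s^{3/2}(1-s)\,ds=\frac4{35}$, the function $z$ increases by $\gamma_n$ over the slot, and by $\gamma_n+m\gamma_{n+1}+\cdots=G_n$ over the cell. By induction on $n$, its values at the ends of the active cells of generation $n$ lie in $G_n\Z$. By symmetry, at the centre of such a cell,
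\begin{equation}\label{centre}
f=4/\ell_n,\qquad wf^2=4^n,\qquad \theta\in r_n(\Z+\tfrac12),\qquad z\in G_n(\Z+\tfrac12).
\end{equation}

\paragraph{The oscillators}
Consider the following functions of the position $q$:
\begin{gather*}
\chi=4s-1,\qquad \nu=(1-\kappa)f/4,\\
F_1=1+\chi^2(\nu^2-1),\qquad F_2=1+\chi^2(wf^2-1),
\end{gather*}
and, where $w$, $F_1$ and $F_2$ are positive,
\begin{gather*}
\Gamma_1=F_2\,F_1^{-(\log2+\pi i)/\log b},\qquad
\Gamma_2=\exp\Bigl(2\pi i\chi\bigl(\nu\theta-\tfrac12\bigr)\Bigr),\\
\Gamma_3=\exp\Bigl(2\pi i\chi\Bigl(\frac{zfh}{Kw}-\frac12\Bigr)\Bigr).
\end{gather*}
Each $\Gamma_j$ is identically $1$ where $s=\frac14$. Along~\eqref{bump} we have $F_1,F_2\geq1$. At the centre of the slot $\chi=1$, $\nu=b^n$ and $fh/(Kw)=1/G_n$, so by~\eqref{centre} each $\Gamma_j$ equals $1$ there as well. Therefore the functions
\begin{equation}\label{omega}
\omega_j=w^{N_1}\,\frac{\Gamma_j-1}{\chi(\chi-1)}
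\end{equation}
are smooth on the slot. Here $N_1$ is a positive integer, which we now choose.

On the slot, $4^n$, $1/\ell_n$, $1/s$ and $1/(1-s)$ are all at most $1/d$, and $\dot d=1-2s$. Hence $\Gamma_j$ and its first three time derivatives are $O(d^{-N})$ for an absolute $N$. A bound of the same kind holds for the quotient in~\eqref{omega} and its first two derivatives. Near $s=\frac14$ and $s=\frac12$, where $d$ is comparable to $\ell_n$, this follows from Taylor's formula. On the other hand, $w^{N_1}=4^{nN_1}d^{2N_1}$ and its first two derivatives are $O(d^{N_1-2})$. So we can fix an absolute $N_1$ such that $\omega_j$, $\dot\omega_j$ and $\ddot\omega_j$ are $O(d)$.

\paragraph{Regularity of the model}
On a slot of generation $n$ we have $w_3=8^nd^3$ and $w_4=16^nd^3$. From this and~\eqref{bump}, the functions $g,w_i,\dot w_i,\omega_j,\dot\omega_j$ vanish at both ends of the slot, and $|\ddot q_*|=O(4^n)$ on it. There are at most $m^n$ active slots of generation $n$, and $16m/b=\frac18$. It follows that $q_*\in W^{2,2}(J,\R^{13})$, with
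\begin{equation}\label{energy}
\int_J|\ddot q_*|^2\,dt=O\Bigl(\sum_{n\geq n_1}m^n16^nr_n\Bigr)=O(8^{-n_1}).
\end{equation}

\subsection{The weight}
In this subsection a dot over a function of $q$ denotes its total time derivative, which is a function of $(q,\dot q)$. Let $\zeta_j=1+\chi(\chi-1)\,\omega_j/w^{N_1}$ and
\begin{equation}\label{constraints}
\begin{gathered}
P_0=\dot\theta-1,\qquad P_1=w_1-\dot z_1^2,\qquad P_2=w_2-\dot z_2^2,\\
R_1=h^2-w,\qquad R_2=\dot s-s(1-s)f,\\
R_3=\dot f+(1-2s)f^2,\qquad R_4=\dot w-2(1-2s)fw,\\
R_{4+j}=F_1F_2\bigl(\dot\zeta_j-\zeta_j\,\dot\Gamma_j/\Gamma_j\bigr),\qquad j=1,2,3.
\end{gathered}
\end{equation}
Although $\Gamma_j$ is transcendental, $F_1F_2\dot\Gamma_j/\Gamma_j$ is a complex polynomial in $q$, $\dot q$ and $1/w$. Hence so is every $R_j$, with degree bounded independently of $p$. Fix an absolute integer $N_2$ such that every $w^{N_2}R_j$ is a polynomial in $(q,\dot q)$ divisible by $w$. We define
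\begin{equation}\label{W}
W=\sum_{j=0}^2P_j^2+\sum_{j=1}^7\bigl|w^{N_2}R_j\bigr|^2 .
\end{equation}
On the active slots the model satisfies $P_j=R_j=0$, by \eqref{bump} and because $\zeta_j=\Gamma_j$. Elsewhere it satisfies $P_j=w=0$. So $W$ vanishes along $q_*$, and $S(q_*)=O(8^{-n_1})$ by~\eqref{energy}.

Finally, we fix the absolute constant $B=4N_2+21$. Given an even $D\geq60B$, we take
\begin{equation}\label{p}
p=\lfloor D/(6B)\rfloor .
\end{equation}

\section{Curves of bounded action}
\label{forcing}

In this section $q$ is any curve with $S(q)\leq1$, defined on an interval of length at most $1$, with $|q|,|\dot q|\leq2$ at the left end. Then $(q,\dot q)$ stays in a fixed ball, and
\begin{equation}\label{holder}
|\dot q(t)-\dot q(t')|\leq|t-t'|^{1/2}.
\end{equation}
The symbols $O$ and $o$ refer to $n\to\infty$ with $p$ fixed, and are uniform in the curve and in the intervals considered. All statements are meant for $n$ larger than a number which depends only on $p$.

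Put $\delta_n=r_n^B$ and $\eps=1/(1000m)$. If $W\geq\delta_n^2$ along $q$ on an interval of length $\tau$, then $\int|\ddot q|^D\leq\delta_n^{-2}$ on it. By H\"older's inequality and~\eqref{p}, on that interval
\begin{equation}\label{speed}
\operatorname{osc}\dot q\leq\delta_n^{-2/D}\tau^{1-1/D}\leq\delta_n^{-3/D}\max(\tau,\delta_n)\leq2^{n/2}\max(\tau,\delta_n).
\end{equation}

\begin{definition}
A compact interval $T=[t_-,t_+]$ in the domain of $q$ is an \emph{$n$-interval} if
\begin{enumerate}
\item[(a)] $t_+-t_-\leq(m+\frac12)r_n$;
\item[(b)] $W\leq\delta_n^2$ and $|g|\leq\eps H_n$ at $t_-$ and at $t_+$;
\item[(c)] $z(t_+)-z(t_-)\geq(m-\frac12)\gamma_n$.
\end{enumerate}
\end{definition}

We fix an $n$-interval $T$ and write $r,\ell,H,\gamma,G,\delta$ for the quantities of index $n$. A time in $T$ is \emph{good} if $W\leq\delta^2$ there. By (b), the remaining times form open \emph{bad intervals} with good endpoints. By~\eqref{speed}, the oscillation of $\dot q$ on a bad interval is $O(2^{n/2}r)=o(H)$.

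\subsection{The equations cannot be evaded}
The coordinates $\omega_j$ are very small, and it would cost almost nothing to reset them during a short pause in which the acceleration is moderate. The relations $w_i=\dot z_i^2$ exclude such pauses: their left-hand sides would keep moving while their right-hand sides were almost frozen.

\begin{lemma}\label{nopause}
Fix $c>0$, depending only on $p$. If $t\in T$ satisfies $|g(t)|\geq cH$ and $|v(t)|\geq c|g(t)|^2/r$, then at time $t$ we have $w\geq r^2$, and all $P_j$ and $R_j$ are $O(r^{10})$.
\end{lemma}

\begin{proof}
The hypotheses give $|v(t)|\geq c^22^n|g(t)|\geq c^34^nr$. Suppose that $t$ lies in a bad interval $(t',t'')$ of length $\tau\geq\delta$. On this interval $v=v(t)+o(|v(t)|)$ and $g=O(|g(t)|)$. So the increment of $(w_1,w_2)$ from $t'$ to $t''$ has norm $(1+o(1))\tau|v(t)|$. On the other hand $|w_i-\dot z_i^2|\leq\delta$ at $t'$ and at $t''$. By~\eqref{speed}, the same increment has norm at most
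\[
O(\delta)+O\bigl(|g(t)|\,2^{n/2}\tau\bigr)=O(\delta)+o\bigl(\tau|v(t)|\bigr).
\]
Therefore $\tau=O(\delta/|v(t)|)=o(\delta/r)$.

In all cases there is thus a good time within $\delta/r$ of $t$. By~\eqref{holder}, the polynomials $P_j$ and $w^{N_2}R_j$ are $O(r^{(B-1)/2})=O(r^{2N_2+10})$ at $t$. In particular $w=|g|^2+P_1+P_2\geq r^2$, and we can divide by $w^{N_2}$.
\end{proof}

\subsection{The shape of an excursion}
An \emph{excursion} is a connected component of the set $\{t\in T:|g(t)|\geq\eps H/b\}$ on which $\max|g|\geq10\eps H$. By (b), $|g|\leq\eps H$ at both of its ends. We show that an excursion behaves like a bump of generation $n$.

\begin{lemma}\label{shape}
Every excursion $I$ contains a time $t_*$, its \emph{centre}, such that
\begin{enumerate}
\item[(i)] $\theta(t_*)\in r(\Z+\frac12)+o(r)$ and $z(t_*)\in G(\Z+\frac12)+o(G)$;
\item[(ii)] $I\supset[t_*-0.45\,r,\,t_*+0.45\,r]$ and $|g(t_*)|\geq H/5$;
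\item[(iii)] the integral of $|\dot z|$ over the part of $I$ on either side of $t_*$ is at most $\gamma/2+o(\gamma)$;
\item[(iv)] if $t\in I$ and $|g(t)|\leq\eps H_{n+1}$, then $|t-t_*|\geq\ell/2-5\eps r_{n+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: Lemma~\ref{nopause} applies on all of $I$.}
Let $Q=\max_I|g|$. Since $g$ oscillates by $o(H)$ on bad intervals, $I$ contains good times with $|g|=Q/2+o(H)$ and with $|g|=Q+o(H)$. The values of $w$ at these times differ by at least $Q^2/2$. By the mean value theorem and (a), there is $t_0\in I$ with $|v(t_0)|\geq|g(t_0)|^2/(4mr)$.

Let $c<\min(\eps/b,1/(4m))$ be positive, and let $I_0$ be the component of $t_0$ in the closed set $\{t\in I:|v|\geq c|g|^2/r\}$. Lemma~\ref{nopause} applies on $I_0$. There $w=(1+o(1))|g|^2$, and $-o(1)\leq s\leq1+o(1)$ because $w_i\geq-O(r^{10})$ for $i=1,2$. We write $\asymp$ for comparability up to absolute constants. We have $|v|\geq r$ and $|1-2s|+|s(1-s)|\asymp1$, so the bounds on $R_2$ and $R_4$ give
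\begin{equation}\label{comparable}
|v|\asymp|\dot w|+w|\dot s|\asymp w|f|\asymp|g|^2|f|\qquad\text{on }I_0 .
\end{equation}
In particular $|f|\geq1$ on $I_0$. The derivative of $1/f$ is $1-2s-R_3/f^2$, of absolute value at most $2$. By the choice of $t_0$ and (a), it follows that $|1/f|\leq Cmr$ on $I_0$. Hence $|v|\geq|g|^2/(C'mr)$ on $I_0$, where $C$ and $C'$ are absolute. If we choose $c<1/(C'm)$, then $I_0$ is also open in $I$, so $I_0=I$. Thus on $I$
\[
P_j,R_j=O(r^{10}),\qquad w\geq r^2,\qquad 1/f=O(r),\qquad f=O(r^{-2}),
\]
the last bound by~\eqref{comparable}.

\emph{Step 2: the profile.}
Put $\lambda=s(1-s)f$. From~\eqref{constraints},
\begin{align*}
\dot\lambda&=(1-2s)fR_2+s(1-s)R_3=O(r^8),\\
\frac d{dt}\log(wf^2)&=\frac{R_4}w+\frac{2R_3}f=O(r^8).
\end{align*}
The function $w$ attains its maximum in the interior of $I$. At that point the bound on $R_4$ gives $s=\frac12+o(1)$, so the value $\lambda_0$ of $\lambda$ there satisfies $1/\lambda_0=O(r)$. Consequently $\lambda=(1+o(1))\lambda_0$ on $I$. Since $f$ has constant sign, $0<s<1$ on $I$. For some constant $\sigma>0$ we obtain
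\begin{equation}\label{profile}
\dot s=(1+o(1))\lambda_0,\qquad wf^2=(1+o(1))\sigma^2,\qquad
|g|=(1+o(1))\frac{\sigma}{|\lambda_0|}\,s(1-s).
\end{equation}
At both ends of $I$ we have $|g|\leq Q/10$, hence $s(1-s)\leq\frac1{40}+o(1)$. As $s$ is monotone and takes a value close to $\frac12$, its range contains $[0.03,0.97]$. Let $t_*$ be the time at which $s=\frac12$.

\emph{Step 3: the oscillators.}
On $I$ we have $\nu^2\geq1$. Also $wf^2\geq1$, since $1/(wf^2)=O(r^2/H^2)$. So $F_1,F_2\geq1$ and $|F_1F_2\Gamma_j|\geq1$, and therefore
\[
\Bigl|\frac d{dt}\frac{\zeta_j}{\Gamma_j}\Bigr|=\frac{|R_{4+j}|}{|F_1F_2\Gamma_j|}=O(r^{10}).
\]
When $s=\frac14$ we have $\zeta_j=\Gamma_j=1$, and at $t_*$ we have $\zeta_j=1$. Hence
\[
\Gamma_j(t_*)=1+O(r^{10}),\qquad j=1,2,3 .
\]
The argument of $\Gamma_1(t_*)$ is $-2\pi\log|\nu|/\log b$ and its modulus is $wf^2|\nu|^{-2/p}$. So there is an integer $n'$ such that, at $t_*$,
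\begin{equation}\label{quantized}
|\nu|=b^{n'}(1+O(r^{10})),\qquad wf^2=4^{n'}(1+O(r^{10})).
\end{equation}
Since $\lambda(t_*)=f(t_*)/4$, this gives $1/|\lambda_0|=(1+o(1))\ell_{n'}$ and $\sigma=(1+o(1))2^{n'}$.

If $n'<n$, the length of $I$ is at least $0.9\,\ell_{n-1}>100\,mr$, contrary to (a). If $n'>n$, then~\eqref{profile} gives
\[
Q\leq(1+o(1))\frac{H_{n+1}}4=(1+o(1))\frac H{256m}<10\eps H,
\]
contrary to the definition of an excursion. So $n'=n$. By~\eqref{quantized} and the bound on $R_1$, at $t_*$ we have
\[
\nu=\pm\frac{1+O(r^{10})}r,\qquad \frac{fh}{Kw}=\pm\frac{1+O(r^8)}G .
\]
The functions $\theta$ and $z$ are bounded, $G\geq r^2$, and $\Z+\frac12$ is symmetric. So the estimates for $\Gamma_2(t_*)$ and $\Gamma_3(t_*)$ give (i).

\emph{Step 4: the remaining assertions.}
Now~\eqref{profile} yields
\[
|t-t_*|=(1+o(1))\,\ell\,|s-\tfrac12|,\qquad |g|=(1+o(1))\,2^n\ell\,s(1-s),
\]
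and (ii) follows. The bounds on $P_1$ and $P_2$ give
\[
|\dot z|\leq(1+o(1))\,2^n\ell\,s(1-s)\bigl(\sqrt s+\sqrt{1-s}\,\bigr)+O(r^5).
\]
Integrating with $|dt|=(1+o(1))\ell\,|ds|$ we obtain (iii). If $|g(t)|\leq\eps H_{n+1}$, then $\ell\min(s,1-s)\leq(4+o(1))\eps r_{n+1}$, which gives (iv).
\end{proof}

\subsection{From one generation to the next}

\begin{proposition}\label{step}
Every $n$-interval $T$ contains $m-1$ intervals which are $(n+1)$-intervals and lie at mutual distances at least $r_n/2$. Moreover, the essential supremum of $|\ddot q|$ on $T$ is at least $2^n/(10m)$.
\end{proposition}

\begin{proof}
Let $I_1,\dots,I_N$ be the excursions in increasing order, and $t_1,\dots,t_N$ their centres. By (a) and (ii), $N=O(1)$. Outside the excursions $|g|<10\eps H$, so by~\eqref{arithmetic} the integral of $|\dot z|$ over that part of $T$ is at most
\begin{equation}\label{low}
10\sqrt2\,\eps H\,(m+\tfrac12)r\leq\gamma/10 .
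\end{equation}
From (c) and (iii) we get $m-\frac12\leq N+\frac1{10}+o(1)$, that is, $N\geq m$. In particular $|g|$ grows from at most $\eps H$ to at least $H/5$ within $T$, which gives the bound on $\ddot q$.

By (b) and~\eqref{holder}, $\dot\theta=1+o(1)$ on $T$. So (i) and (ii) show that $t_{i+1}-t_i=j_ir+o(r)$ with integers $j_i\geq1$. By (a) and (ii), $\sum j_i\leq m+\frac12-0.9+o(1)<m$. Therefore
\begin{equation}\label{spacing}
N=m,\qquad t_{i+1}-t_i=r+o(r).
\end{equation}

Fix $i$ with $1\leq i<m$. Outside $[t_i,t_{i+1}]$ there are $2m-2$ halves of excursions. By (c), (iii) and~\eqref{low},
\[
z(t_{i+1})-z(t_i)\geq(m-\tfrac12)\gamma-(m-1)\gamma-\tfrac1{10}\gamma-o(\gamma)\geq\gamma/3 .
\]
By (i) this difference lies in $G\Z+o(G)$, and $\gamma/G$ does not depend on $n$. So in fact
\begin{equation}\label{debt}
z(t_{i+1})-z(t_i)\geq G-o(G).
\end{equation}

The right end of $I_i$ is interior to $T$, so $|g|=\eps H/b=\eps H_{n+1}/2$ there. Consider the final piece of $I_i$, starting at the last time at which $|g|=\eps H_{n+1}$. It has length $O(r)$, and $g$ changes on it by at least $\eps H/b$. By~\eqref{speed}, applied with $n+1$ in place of $n$, it contains a time $t'$ with $W\leq\delta_{n+1}^2$. In the same way an initial piece of $I_{i+1}$ contains a time $t''$ with $W\leq\delta_{n+1}^2$ and $|g|\leq\eps H_{n+1}$. Thus $[t',t'']\subset[t_i,t_{i+1}]$ satisfies (b) for the index $n+1$.

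By (iv), \eqref{spacing} and~\eqref{arithmetic},
\[
t''-t'\leq r-\ell+10\eps r_{n+1}+o(r)\leq(m+\tfrac12)r_{n+1}.
\]
By (iii), \eqref{debt} and~\eqref{arithmetic},
\[
z(t'')-z(t')\geq G-\gamma-o(G)=mG_{n+1}-o(G_{n+1})\geq(m-\tfrac12)\gamma_{n+1}.
\]
So $[t',t'']$ is an $(n+1)$-interval. By (iv), the intervals obtained for different $i$ are at distances at least $\ell-10\eps r_{n+1}\geq r/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $W$ from~\eqref{W}, with $p$ as in~\eqref{p}. Choose $n_1$ so large that Proposition~\ref{step} holds for all $n\geq n_1$, that $J$ has length less than $\eta$, that $S(q_*)<\eta$, and that $|q_*|,|\dot q_*|<2$ at the left end of $J$.

The curve $q_*$ is affine on the two end pieces of $J$ of length $r_{n_1}/8$. Adding small cubic polynomials on these pieces, we obtain curves of action less than $\eta$ for all boundary values close to those of $q_*$. The Lagrangian is continuous, convex in $\ddot q$ and at least $|\ddot q|^2$, so the direct method in $W^{2,2}$ gives a minimizer. This proves (1).

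At the ends of $J$ the model has $W=0$ and $g=0$, and between them $z$ increases by $mG_{n_1}>m\gamma_{n_1}$. Conditions (b) and (c) involve only the boundary values. So $J$ is an $n_1$-interval for every curve $q$ with $S(q)\leq1$ whose boundary values are close enough to those of $q_*$.

Iterating Proposition~\ref{step}, we obtain nested families of $(m-1)^{n-n_1}$ disjoint $n$-intervals. Their intersection is a Cantor set $\Sigma$, and $\Sigma\subset\Sing(q)$ by the bound on $\ddot q$. Give equal masses to the intervals of each family. This defines a probability measure on $\Sigma$. A set with diameter in $[r_{n+1}/2,r_n/2)$ meets at most one of the chosen $(n+1)$-intervals, so its measure is at most $(m-1)^{n_1-n-1}$. By the mass distribution principle~\cite[Chapter~4]{Fa},
\[
\dim_H\Sigma\geq\frac{\log(m-1)}{\log b}\geq1-\frac8p\geq1-\frac{96B}D .\qedhere
\]
\end{proof}

\section{Examples}
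\label{examples}

\subsection{One degree of freedom}
To treat algebroids of small rank we need a scalar example with a nonempty singular set. The following one is of the type found by Sarychev~\cite{Sa}, and the argument is Mani\`a's~\cite{Man}. Let
\begin{equation}\label{scalar}
L=\ddot q^{\,2}+\bigl((\dot q-1)^3-q^2\bigr)^2\,\ddot q^{\,16},\qquad J=[0,\tau],
\end{equation}
and let $q_*$ solve $\dot q=1+|q|^{2/3}$ with $q(0)=0$. Then $S(q_*)=O(\tau^{1/3})$. We claim that, for small $\tau$, every curve $q$ with the same boundary values and $S(q)\leq1$ has unbounded acceleration.

By~\eqref{holder}, $\frac12\leq\dot q\leq2$ for small $\tau$, so $q$ is increasing and comparable to $t$. If $\ddot q$ is bounded, the ratio $(\dot q-1)/q^{2/3}$ tends to $0$ as $t\to0$, and it equals $1$ at $\tau$. Choose $0<t_1<t_2$ such that the ratio equals $\frac14$ at $t_1$, equals $\frac12$ at $t_2$, and stays between these values on $[t_1,t_2]$. There the coefficient of $\ddot q^{\,16}$ is at least $ct^4$. H\"older's inequality gives
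\[
c\,t_2^{2/3}\leq\dot q(t_2)-\dot q(t_1)\leq C\Bigl(\int_0^{t_2}t^{-4/15}\,dt\Bigr)^{15/16}\leq C't_2^{11/16}.
\]
This is impossible for small $\tau$, because $\frac{11}{16}>\frac23$.

\subsection{General Lie algebroids}

\begin{theorem}\label{classification}
Let $E$ be a Lie algebroid of positive rank and let $k\geq1$.
\begin{enumerate}
\item All local minimizers of all convex Lagrangians of finite degree on $E^k$ are smooth if and only if $k=1$, or $k=2$ and $\rho=0$.
\item Assume that $k\geq3$ and $\rank E\geq13$, or that $k=2$ and $\rho$ has rank at least $13$ at some point. Then for every even $D\geq C$ there is a convex Lagrangian of degree $D$ on $E^k$ with a local minimizer whose singular set has Hausdorff dimension at least $1-C/D$.
\end{enumerate}
\end{theorem}

\begin{proof}
Sufficiency in (1) is Proposition~\ref{smooth}. To prove necessity let $N=1$ and let $L_0$ be the Lagrangian~\eqref{scalar}. To prove (2) let $N=13$ and let $L_0$ be the Lagrangian of Theorem~\ref{main}. In both cases $q_*(0)=0$, and $J$ and $S(q_*)$ can be taken arbitrarily small.

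If $k\geq3$ we take any local coordinates and any frame. If $k=2$ we work at a point where $\rho$ has rank at least $N$. We choose coordinates such that the forms $\mathrm{d}x^i\circ\rho$, $i\leq N$, are independent there, complete them to a coframe of $E$, and write $y_0^i=x^i$. In both cases the coordinates are centred at the chosen point. Let $\hat y_r=(y_r^1,\dots,y_r^N)$. Along an admissible curve, $\hat y_{k-1}$ and $\hat y_k$ are the first two derivatives of $\hat y_{k-2}$. Put
\begin{equation}\label{transfer}
L=L_0(\hat y_{k-2},\hat y_{k-1},\hat y_k)+\sum_{\alpha>N}(y_k^\alpha)^2
\end{equation}
over a neighborhood of $x=0$. We extend $L$ to $E^k$ by a partition of unity on $M$, using $|y_k|^2$ in the other coordinate neighborhoods. This preserves convexity and the degree.

For short $J$ there is an admissible curve with $x(0)=0$, $\hat y_{k-2}=q_*$ and $y_r^\alpha=0$ for $\alpha>N$, $r\geq1$; any remaining constants of integration are taken to be zero. Its action is $S(q_*)<1$. Lift it to a chart $\Phi\colon TU\to E$ over that neighborhood, passing through $0\in U$ at $t=0$. If $J$ is short, the curves in $U$ with the same boundary jets and action at most $1$ stay in a compact subset of $U$ and are bounded in $W^{k,2}$. So there is a minimizer. Its component $\hat y_{k-2}$ has the boundary values of $q_*$ and $L_0$-action at most $1$. It therefore has the required singular set.
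\end{proof}

\subsection{The standard case and Lie algebras}
Let $E=T\R^n$ with $n\geq13$ and $k\geq2$, or let $E=\g$ be any Lie algebra of dimension at least $13$ with $k\geq3$. Then~\eqref{transfer} is a globally defined polynomial. The same proof works with $U$ replaced by $\R^n$, or by the simply connected Lie group of $\g$. We obtain polynomial problems in which the minimum over the whole $E$-homotopy class is attained, and in which every minimizer is singular on a set of dimension at least $1-C/D$. For $\g$, equations~\eqref{EL} are the higher-order Euler-Poincar\'e equations of~\cite{GB}.

\subsection{Optimal control of mechanical systems}
Consider a fully actuated mechanical system with at least $13$ degrees of freedom. In a coordinate ball its control force is $u=\mathcal M(q)\ddot q+c(q,\dot q)$, with $\mathcal M$ invertible. Take the running cost $|u|^2+W|u|^D$, where $W$ is evaluated on the first $13$ coordinates and their velocities. On compact sets of states, $1+|u|^2+W|u|^D$ is comparable to $1+|\ddot q|^2+W|\ddot q|^D$.

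Impose the boundary values of the curve $(q_*,0)$. For small $\eta$, motions of bounded cost stay in a fixed compact set of states, so optimal motions exist, and their cost is $O(\eta)$. Their first $13$ coordinates then have action $S=O(\eta)\leq1$. By Theorem~\ref{main}, every optimal force is unbounded near each point of a Cantor set of dimension at least $1-C/D$.

\section{Conclusions and outlook}

For convex Lagrangians of degree $D$, the equations of~\cite{Ma} describe a minimizer outside a set of times of codimension at least $1/(D-1)$, and this is optimal up to a constant factor. The singularities appear for autonomous polynomial data, persist under small changes of the boundary values, and cannot be avoided by curves of nearly minimal cost. Sufficient conditions for global optimality of smooth extremals must therefore take account of competitors with uncountably many singular points.

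Some questions remain. We have not tried to minimize the number $13$, and we do not know whether uncountable singular sets occur for polynomial Lagrangians of high order with one degree of freedom. The best constant in the codimension is unknown, as is the least degree for which the singular set can be uncountable. Finally, we have shown that the singular set contains a Cantor set, but we have not determined it exactly.

\end{document}
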